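\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}{Example}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\les}{\lesssim}
\newcommand{\ges}{\gtrsim}
\newcommand{\lea}{\lessapprox}
\newcommand{\dx}{\partial_x}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\case}[1]{\medskip\noindent\textbf{#1}}

\begin{document}

\title[Sharp GWP of the fifth-order KP-II equation]
{Sharp global well-posedness of the fifth-order KP-II equation in negative Sobolev spaces}
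\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the fifth-order Kadomtsev--Petviashvili II equation on $\R^2$, with a third-order dispersive term of either sign. We prove global well-posedness for real data of any size in $H^{s,0}(\R^2)$ for all $s\ge-\frac32$, and we show that the solution map is discontinuous for $s<-\frac32$. The proof combines a modified Bourgain space with long-time estimates for the high frequencies of the solution.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The fifth-order KP-II equation}
This paper concerns real-valued solutions of the Cauchy problem
\begin{equation}\label{KP}
\begin{cases}
\partial_t u-\dx^5u+\beta\dx^3u+\dx^{-1}\partial_y^2u+\dx(u^2)=0\\
u|_{t=0}=u_0
\end{cases}
\quad (t,x,y)\in\R\times\R^2,
\end{equation}
where $\beta\in\R$. The data belong to the anisotropic Sobolev space $H^{s,0}$ with norm $\|\jb\xi^s\widehat u_0(\xi,\eta)\|_{L^2}$. We set
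\[
\omega(\xi,\eta)=\xi^5+\beta\xi^3-\eta^2/\xi,\qquad S(t)=e^{it\omega(D)},
\]
and we understand \eqref{KP} as the integral equation
\begin{equation}\label{Duh}
u(t)=S(t)u_0-\int_0^tS(t-t')\dx(u^2)(t')\,dt'.
\end{equation}
If $u$ solves \eqref{KP}, then $u_\lambda=\lambda^{-4}u(\lambda^{-5}t,\lambda^{-1}x,\lambda^{-3}y)$ solves it with $\lambda^{-2}\beta$ in place of $\beta$. The scaling critical regularity is therefore $s=-2$. The $L^2$-norm is conserved, but no conservation law is known below $L^2$.

We first recall what is known (see also Table~\ref{tab}). Following Bourgain's work \cite{Bo} on the third-order equation, Saut--Tzvetkov \cite{ST1,ST2} proved local well-posedness for $s>-\frac14$ and global well-posedness in $L^2$. For $\beta=0$, Isaza--L\'opez--Mej\'ia \cite{ILM} obtained local well-posedness for $s>-\frac54$ and global well-posedness for $s>-\frac47$. Hadac \cite{Had} and Yan--Li--Zhang \cite{YLZ} treated more general dispersion; for \eqref{KP} their ranges do not go beyond these. Li--Shi \cite{LS} reached $s=-\frac54$ in the local theory. To our knowledge, $s>-\frac47$ is the best global result in the literature.

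\begin{table}[h]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{|c|c|c|c|}
\hline
 & Local well-posedness & Global well-posedness & Ill-posedness\\ \hline
\cite{ST1,ST2} & $s>-\frac14$ & $s\ge0$ & \\ \hline
\cite{ILM} & $s>-\frac54$ & $s>-\frac47$ & \\ \hline
\cite{LS} & $s\ge-\frac54$ & & \\ \hline
This paper & $\boldsymbol{s\ge-\frac32}$ & $\boldsymbol{s\ge-\frac32}$ & $\boldsymbol{s<-\frac32}$\\ \hline
\end{tabular}
\vspace{6pt}
\caption{Results for the fifth-order KP-II equation in $H^{s,0}(\R^2)$.}
\label{tab}
\end{table}

We determine the exact range of global well-posedness. A \emph{regular solution} is a real-valued solution $u\in C(\R;H^{2,0})$ of \eqref{Duh} with $u,\dx u\in L^2_{t,\mathrm{loc}}L^\infty_{x,y}$.

\begin{theorem}\label{THM:GWP}
Let $\beta\in\R$ and $s\ge-\frac32$. Then \eqref{KP} is globally well-posed for real data in $H^{s,0}(\R^2)$. More precisely, each real $u_0\in H^{2,0}$ gives rise to a unique regular solution $u$. For every $t_*>0$, the map $u_0\mapsto u$ on real data in $H^{s,0}\cap H^{2,0}$ has a unique continuous extension to all real data in $H^{s,0}$, with values in $C([-t_*,t_*];H^{s,0})$. This extension is Lipschitz on bounded sets, and
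\begin{equation}\label{poly}
\|u(t)\|_{H^{-3/2,0}}\le C_\beta(1+|t|)^C\big(1+\|u_0\|_{H^{-3/2,0}}\big)^C
\end{equation}
for an absolute constant $C$.
\end{theorem}

\begin{theorem}\label{THM:ill}
Let $\beta\in\R$, $s<-\frac32$, and $t_*>0$. There are regular solutions whose data tend to zero in $H^{s,0}$, but which do not tend to zero in $C([0,t_*];H^{s',0})$ for any $s'\in\R$.
\end{theorem}

The main content of the paper is the a priori bound \eqref{poly}. Note that it holds at the endpoint regularity, and that no smallness or low frequency condition is imposed on the data.

\subsection{Modified spaces and long-time estimates}
Here we describe the strategy informally. Write $H=H^{-3/2,0}$. For $\lambda\ge1$ we have
\begin{equation}\label{scal}
\|u_\lambda(\lambda^5t)\|_H\le\lambda^{-1/2}\|u(t)\|_H,\qquad \|u(t)\|_H\le\lambda^2\|u_\lambda(\lambda^5t)\|_H.
\end{equation}
To prove \eqref{poly}, we thus have to show that a solution of size $\eps$ in $H$ keeps this size for a time much longer than $\eps^{-10}$. Two interactions dictate the proof.

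\begin{example}
Two free waves of $x$-frequency $R\gg1$ and unit size in $H$ generate a wave of frequency $1$ and modulation $R^4$. This wave has size $1$ in $L^\infty_tH$, but size $R^{1/2}$ in the usual Bourgain norm with $b=\frac12$.
\end{example}

We therefore lower the modulation weight in the region of very high modulation. This device goes back to Bejenaru--Tao \cite{BT}; the form closest to ours is that of Kishimoto \cite{Kish} and Liu \cite{Liu} for quadratic Schr\"odinger equations, and of Kato \cite{Kato} for the Kawahara equation. At moderate modulation we raise the weight. The resulting bilinear estimate holds on time intervals of any length $T$ with a loss of only $T^{0+}$, provided that both inputs have high frequency.

On an interval where the high frequencies obey the estimates of a free wave, an almost conservation law in the spirit of the $I$-method \cite{CKSTT} changes $\|u\|_H^2$ by about $\eps^4$. We can afford about $\eps^{-2}$ such intervals, so they must be longer than $\eps^{-8}$. We reach this length by induction on the time scale. In doing so, we treat the low frequencies as a potential about which little more than an $L^\infty_tL^2$-bound and an equation is known.

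\begin{example}
A potential of frequency $\mu\le1$ acts on the high frequencies, during time $T$, as an operator of norm about $\min(\eps\mu^{-1/2},T^{1/2}\eps^{5/3}\mu^{7/6})$. When $T=\eps^{-8}$ and $\mu=\eps^2$, both quantities equal $1$.
\end{example}

A perturbative argument thus stops exactly at $T=\eps^{-8}$. We pass this barrier by iterating the equation once more and using a cancellation in the second-order term (Lemma~\ref{LEM:U}).

\begin{remark}
Long-time Strichartz estimates were introduced by Dodson \cite{Dod}. They have been combined with the $I$-method for Schr\"odinger equations; see Wang \cite{Wang} and the references there. Estimating the high modulation part of a solution from the equation within an energy estimate is an idea of Molinet--Vento \cite{MV}. Decompositions with respect to the slope $\eta/\xi$ were used by Koch--Li \cite{KL}.
\end{remark}

\begin{remark}
For $\beta<0$, there are resonances among low frequencies. They do no harm, since interactions among low frequencies enter the long-time argument only through $L^2$-conservation and the trivial $L^1$-bound for a product.
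\end{remark}

\section{Notations and function spaces}

\subsection{Notations}
By scaling we assume $|\beta|\le\frac1{100}$, and all constants are uniform in this range. We ignore factors of $2\pi$. We write $\zeta=(\xi,\eta)$, $\theta=\eta/\xi$, $\sigma=\tau-\omega(\zeta)$, and $\LL=\partial_t-i\omega(D)$. The equation is then $\LL u=-\dx(u^2)$, and $\LL^{-1}$ denotes the multiplier $(i\sigma)^{-1}$. We abbreviate $L^p_tL^q_{x,y}$ as $L^pL^q$. For functions of space-time, $L^2$ means $L^2L^2$.

Fix an even smooth function $\chi$ with $0\le\chi\le1$, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. For a function $\varphi$ of time, let $\varphi_T(t)=\varphi(t/T)$. Frequencies $K,\mu,R$ range over $2^{\mathbb Z}$. Let $P_{\le K}$ have symbol $\chi(\xi/K)$, and set $P_{<K}=P_{\le K/2}$, $P_K=P_{\le K}-P_{<K}$, and $P_{\ge K}=1-P_{<K}$.

Given a time scale $T\ge1$, modulations $L$ range over $\{2^j/T:j\ge0\}$. Let $Q_{\le L}$ have symbol $\chi(\sigma/L)$, and set $Q_{>L}=1-Q_{\le L}$, $Q_{1/T}=Q_{\le1/T}$, and $Q_L=Q_{\le L}-Q_{\le L/2}$ for $L>1/T$. These operators are bounded on $L^pL^2$. We say that $f$ has \emph{frequency} $K$ if $\widehat f$ is supported in $\{K/2\le|\xi|\le2K\}$, and \emph{modulation} $\les L$ if $\widehat f$ is supported in $\{|\sigma|\les L\}$.

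We write $a\lea b$ if $a\le C_\delta(TR)^\delta b$ for every $\delta>0$. Here $R$ is the maximum of $1$ and of the dyadic frequencies occurring in the estimate.

\subsection{Resonance function and space-time estimates}
Suppose that $\sum_{j=1}^3(\tau_j,\zeta_j)=0$. Then $\sigma_1+\sigma_2+\sigma_3=-\Omega$, where
\[
\Omega=\sum_{j=1}^3\omega(\zeta_j)=\xi_1\xi_2\xi_3\Big(\frac52\sum_{j=1}^3\xi_j^2+3\beta\Big)+\frac{\xi_1\xi_2}{\xi_3}(\theta_1-\theta_2)^2.
\]
If $\max|\xi_j|\ge\frac12$, the two terms have the same sign. If moreover $|\xi_1|\sim\mu\les R\sim|\xi_2|\sim|\xi_3|$, this gives
\begin{equation}\label{res}
|\Omega|\sim\mu\big(R^4+(\theta_1-\theta_j)^2\big),\qquad j=2,3.
\end{equation}

Consider a triple of interacting frequencies whose smallest member is $\mu$ and whose largest is $R\ge1$. We call it \emph{nonresonant} if $c_0\mu R^4\ge1/T$, where $c_0$ is a small absolute constant. In that case $L_0$ denotes the largest modulation not exceeding $c_0\mu R^4$; otherwise $L_0=1/T$. Thus $L_0\sim\max(\mu R^4,1/T)$. In a nonresonant triple,
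\begin{equation}\label{nonres}
|\sigma_i|,|\sigma_j|\le2L_0\quad\Longrightarrow\quad|\sigma_k|\sim|\Omega|\ \text{ and }\ |\sigma_k|\ge8L_0
\end{equation}
whenever $\{i,j,k\}=\{1,2,3\}$.

The next two lemmas are versions of \cite[Theorems 3.1 and 3.3]{Had}.

\begin{lemma}\label{LEM:Str}
If $f$ has frequency $K$ and modulation $\les L$, then $\|f\|_{L^\infty L^2}\les L^{1/2}\|f\|_{L^2}$ and
\begin{align}
\|f\|_{L^2L^\infty}&\les K^{3/4}L^{1/4}\|f\|_{L^2},\label{Str1}\\
\|f\|_{L^2L^\infty}&\lea K^{-1/2}L^{1/2}\|f\|_{L^2}\quad\text{if }K\ge1.\label{Str2}
\end{align}
\end{lemma}

\begin{proof}
The first bound is the Cauchy--Schwarz inequality in $\tau$. Let $\widetilde P$ be a slightly widened version of $P_K$. After the Gaussian integration in $\eta$, the kernel of $S(t)\widetilde P^2$ is an integral in $\xi$. Its amplitude has size $|\xi/t|^{1/2}$, and its phase is $t(\xi^5+\beta\xi^3)$ plus a linear function of $\xi$. The kernel is therefore $O(K^{3/2}|t|^{-1/2})$. For $K\ge1$ it is also $O(K^{-1}|t|^{-1})$, by van der Corput's lemma.

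The operator $Q_{\le CL}^2\widetilde P^2$ is convolution in time with $Lk(Lt)S(t)\widetilde P^2$ for a Schwartz function $k$. By Young's inequality, its norm from $L^2L^1$ to $L^2L^\infty$ is $O(K^{3/2}L^{1/2})$, and is $O(K^{-1}L\log(2+K^5/L))$ for $K\ge1$. The $TT^*$ argument concludes the proof.
\end{proof}

\begin{lemma}\label{LEM:bil}
Let $K\ge1$ and $\mu\le2^{-5}K$. If $f,g$ have frequencies $\mu,K$ and modulations $\les L_1$, $\les L_2$, then
\[
\|fg\|_{L^2}\les\mu^{1/2}K^{-1}(L_1L_2)^{1/2}\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $L=\max(L_1,L_2)$ and fix $\zeta_3$ and $a\in\R$. By the Cauchy--Schwarz inequality, it is enough to show that the set of admissible $\zeta_1$ with $|\Omega-a|\les L$ has measure $O(\mu K^{-2}L)$. We have $\Omega=r(\xi_1)+b(\xi_1)(\eta_1-\theta_3\xi_1)^2$ with $|b|\sim\mu^{-1}$, $|r|\les\mu K^4$, and $|r'|\sim K^4$. For fixed $\xi_1$, the set of $\eta_1$ has measure $O(\mu^{1/2}L|a-r(\xi_1)|^{-1/2})$. Finally, $\int|a-r|^{-1/2}d\xi_1\les K^{-4}(\mu K^4)^{1/2}$.
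\end{proof}

The following lemma lets us use physical space information on a low frequency factor.

\begin{lemma}\label{LEM:sec}
Let $K\ge1$, $\mu\les K$, and $L\ges\mu K^4$. Let $f,g$ have frequencies at least $1$ and comparable to $K$, and modulations $\les L_2$, $\les L_3$, where $L_2,L_3\les L$.

\noindent\textup{(i)} For $L>1/T$ and $k=1,2$,
\[
\Big|\int(\LL^{-1}Q_LP_\mu\dx^kF)\,fg\Big|\lea\mu^kL^{-1}K^{-1}(L_2L_3)^{1/2}\|F\|_{L^\infty L^1}\|f\|_{L^2}\|g\|_{L^2}.
\]
\textup{(ii)} If $w$ has frequency $\mu$ and modulation $\les L$, then
\[
\Big|\int wfg\Big|\les\mu^{3/4}L^{1/4}\|w\|_{L^\infty L^2}\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{lemma}

\begin{proof}
Let $\Theta=(L/\mu)^{1/2}$. By \eqref{res}, the three slopes differ by $O(\Theta)$. Split $f=\sum f_j$ and $g=\sum g_j$ orthogonally according to $\theta\in[j\Theta,(j+1)\Theta)$. Only pairs $(f_j,g_{j'})$ with $|j-j'|\les1$ contribute. For such a pair we may apply to the first factor the multiplier $\Pi_j$ with symbol $\chi((\theta-j\Theta)/C\Theta)$.

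For (i), put $c=j\Theta$ and make the linear change of variables
\[
\xi=\mu\xi',\qquad\eta-c\xi=\mu\Theta\eta',\qquad\tau+2c\eta-c^2\xi=L\tau'.
\]
Then $\sigma/L=\tau'-L^{-1}(\mu^5\xi'^5+\beta\mu^3\xi'^3)+\eta'^2/\xi'$, and $\mu^5+\mu^3\les L$. So the symbol of $\mu^{-k}L\,\Pi_j\LL^{-1}Q_LP_\mu\dx^k$ lies in a bounded subset of $C_c^\infty(\R^3)$ in the new variables. Its kernel is bounded in $L^1(\R^3)$, and hence it acts boundedly on $L^\infty L^1$. Now estimate $f_j$ and $g_{j'}$ in $L^2L^\infty$ by \eqref{Str2}, and sum by Cauchy--Schwarz.

For (ii), use Bernstein's inequality $\|\Pi_jw\|_{L^\infty L^\infty}\les\mu\Theta^{1/2}\|w\|_{L^\infty L^2}$ and sum in the same way.
\end{proof}

\subsection{Modified function spaces}
Let $\rho(K)=\max(K^{5/4},K^{-1/4})$ and
\[
W(K,L)=\begin{cases}L^{1/2},&L\le1,\\ \min\big(L^{2/3},\rho(K)L^{1/3}\big),&L\ge1.\end{cases}
\]
For functions of frequency $K$ we define
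\[
\|f\|_{X_K}=\jb K^{-3/2}\sup_LW(K,L)\|Q_Lf\|_{L^2},\qquad
\|F\|_{Y_K}=\jb K^{-3/2}\sup_L\frac{W(K,L)}L\|Q_LF\|_{L^2}.
\]
We set $\|f\|_X^2=\sum_K\|P_Kf\|_{X_K}^2$ and $\|F\|_Y^2=\sum_K\|P_KF\|_{Y_K}^2$. These norms depend on $T$ and are invariant under translations. Comparable values of $T$ give equivalent norms, and the $X$-norm decreases, up to a constant, as $T$ increases.

The weight $W$ increases in $L$, while $WL^{-2/3}$ decreases. Also $W\le\rho^{1/2}L^{1/2}$ and $W/L\le T^{1/2}$. For $K\ge1$,
\begin{equation}\label{W}
W(K,L)\ges L^{1/2}\ \text{ if }L\les K^5,\qquad W(K,L)\sim K^{5/4}L^{1/3}\ \text{ if }L\ges K^4.
\end{equation}

\begin{lemma}\label{LEM:X}
\textup{(i)} If $f$ has frequency $K\ge1$ and $\|f\|_{X_K}\le1$, then
\[
\sum_{L\les K^5}L^{1/2}\|Q_Lf\|_{L^2}\les\log(2T)K^{3/2},\qquad\|f\|_{L^2L^\infty}\lea K,\qquad\|Q_{>L}f\|_{L^2}\les\frac{K^{3/2}}{W(K,L)}.
\]
\textup{(ii)} If $T=1$ and $f$ has frequency $\mu<1$, then $\|f\|_{L^2L^\infty}\les\mu^{3/4}\|f\|_{X_\mu}$.

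\noindent\textup{(iii)} We have $\|F\|_{Y_K}\les\jb K^{-3/2}\rho(K)^{1/2}\|F\|_{L^1L^2}$, $\|F\|_{Y_K}\les T^{1/2}\|F\|_{L^2H}$, and
\[
\|f\|_{X_K}\les T^{-1/2}\|f\|_{L^2H}+\|\LL f\|_{Y_K}.
\]
\textup{(iv)} Multiplication by $\varphi_T$ is bounded on $X_K$ and on $Y_K$, uniformly for $\varphi$ in a bounded subset of $C_c^\infty(\R)$.
\end{lemma}

\begin{proof}
The first and third bounds in (i) follow by summing geometric series. For the second, use \eqref{Str2} when $L\le K^5$ and \eqref{Str1} when $L>K^5$. Part (ii) follows from \eqref{Str1} and $W\ge L^{1/3}$. For (iii), use $\|Q_LF\|_{L^2}\les L^{1/2}\|F\|_{L^1L^2}$, the upper bounds for $W$, and $\|Q_Lf\|_{L^2}\sim L^{-1}\|Q_L\LL f\|_{L^2}$ for $L>1/T$. Part (iv) holds because $\|Q_L\varphi_TQ_{L'}\|_{L^2\to L^2}\les(T\max(L,L'))^{-10}$ unless $L\sim L'$.
\end{proof}

\section{Bilinear estimates}

When $T=1$, we also use the norms
\[
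\|f\|_{X^s}^2=\sum_K\jb K^{2s+3}\|P_Kf\|_{X_K}^2,\qquad\|f\|_{Z^s}=\|f\|_{X^s}+\|f\|_{C_b(\R;H^{s,0})},
\]
and the operator $\Gamma(f,g)=\chi(t)\int_0^tS(t-t')\dx(fg)\,dt'$. For rough $f,g$ it is defined by summing the dyadic pieces.

\begin{proposition}\label{PROP:bil}
\textup{(i)} Let $T=1$ and $s\ge-\frac32$. Then
\[
\|\Gamma(f,g)\|_{Z^s}\les\|f\|_{X^s}\|g\|_X+\|f\|_X\|g\|_{X^s}.
\]
\textup{(ii)} Let $T\ge1$, and let $\widehat f,\widehat g$ be supported in $\{|\xi|\ge1\}$. Then
\begin{align}
\|P_{\ge2}\dx(fg)\|_Y&\lea\|f\|_X\|g\|_X,\label{hh1}\\
\|Q_LP_\mu\dx(fg)\|_{L^2}&\lea\mu^{1/3}(L^{1/2}+L^{2/3})\|f\|_X\|g\|_X\quad\text{for }\mu\les1.\label{hh2}
\end{align}
\end{proposition}

We split the proof into two lemmas. Whenever a triple of frequencies is fixed, we write $f^-=Q_{\le L_0}f$ and $f^+=f-f^-$. The first lemma deals with two inputs of high frequency.

\begin{lemma}\label{LEM:HH}
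Let $f,g$ have frequencies $K_1,K_2\ge1$, with $\|f\|_{X_{K_1}},\|g\|_{X_{K_2}}\le1$. Let $\mu,R,L_0$ be attached to the interacting triple $(K,K_1,K_2)$, and set
\[
\NN_1=P_K\dx(f^+g+f^-g^+),\qquad\NN_2=P_K\dx(f^-g^-).
\]
\textup{(i)} $\|\NN_1\|_{L^1L^2}\lea R^{-1/12}K^{7/8}$ if $K\ge1$, and $\|\NN_1\|_{L^1L^2}\lea R^{-1/12}K^{1/3}$ if $K<1$.

\noindent\textup{(ii)} $\|\NN_2\|_{L^2}\lea\mu R^{5/2}$, and $Q_L\NN_2=0$ unless $L\ges\mu R^4$.

\noindent\textup{(iii)} For $j=1,2$, we have $\|\NN_j\|_{Y_K}\lea R^{-1/12}$ if $K\ge1$. If $K<1$, then
\[
\|Q_L\NN_j\|_{L^2}\lea R^{-1/12}K^{1/3}(L^{1/2}+L^{2/3}).
\]
\textup{(iv)} If the triple is nonresonant, then $\|\LL^{-1}\NN_2\|_{L^2}\lea R^{-3/2}$. Moreover,
\[
\|\LL^{-1}\NN_2\|_{L^\infty H}\les\log^2(2T)K\jb K^{-3/2}\ \text{ if }K=\mu,\qquad\|\LL^{-1}\NN_2\|_{L^\infty H}\lea R^{-1/2}\ \text{ if }K>\mu.
\]
\end{lemma}

\begin{proof}
(i) The two terms of $\NN_1$ are treated alike. By Lemma~\ref{LEM:X}(i),
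\begin{equation}\label{N1}
\|P_K\dx(f^+g)\|_{L^1L^2}\lea KK_2\|f^+\|_{L^2}\les KK_2K_1^{3/2}W(K_1,L_0)^{-1}.
\end{equation}
If $K\ge1$, then \eqref{W} bounds this by $KK_1^{1/4}K_2\,\mu^{-1/3}R^{-4/3}$. It remains to note that $K^{1/8}K_1^{1/4}K_2\les\mu^{1/3}R^{5/4}$, whichever of the three frequencies equals $\mu$. If $K<1$, then $K_1\sim K_2\sim R$ and $W(K_1,L_0)\ges K^{2/3}W(R,R^4)\sim K^{2/3}R^{31/12}$, which gives the claim.

(ii) Place the input of larger frequency in $L^\infty L^2$ and the other in $L^2L^\infty$. Since $L_0\les R^5$, this gives $K\min(K_1,K_2)R^{3/2}\sim\mu R^{5/2}$. The support property follows from \eqref{nonres} for nonresonant triples. For the other triples, $L\ge1/T\ges\mu R^4$ anyway.

(iii) For $\NN_1$, use (i) together with Lemma~\ref{LEM:X}(iii) or the bound $\|Q_LF\|_{L^2}\les L^{1/2}\|F\|_{L^1L^2}$. For $\NN_2$ and $K\ge1$, part (ii) gives
\[
\|\NN_2\|_{Y_K}\lea K^{-1/4}(\mu R^4)^{-2/3}\mu R^{5/2}\le\mu^{1/12}R^{-1/6}\le R^{-1/12}.
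\]
For $K=\mu<1$, it gives $\|Q_L\NN_2\|_{L^2}\lea\mu R^{5/2}(L/\mu R^4)^{2/3}=\mu^{1/3}L^{2/3}R^{-1/6}$.

(iv) The $L^2$-bound is immediate from (ii). If $K>\mu$, then $K\sim R$, and Cauchy--Schwarz in $\tau$ gives
\[
\|\LL^{-1}\NN_2\|_{L^\infty H}\les R^{-3/2}L_0^{-1/2}\|\NN_2\|_{L^2}\lea\mu^{1/2}R^{-1}\le R^{-1/2}.
\]
Let $K=\mu$, and put $\tilde f=\int|\widehat{f^-}|\,d\tau$ and $\tilde g=\int|\widehat{g^-}|\,d\tau$. By Lemma~\ref{LEM:X}(i), both have $L^2$-norm $O(\log(2T)R^{3/2})$. By \eqref{nonres}, the output has $|\sigma|\sim|\Omega|$. Duality and Cauchy--Schwarz then give
\[
\|\LL^{-1}\NN_2\|_{L^\infty L^2}\les K\|\tilde f\|_{L^2}\|\tilde g\|_{L^2}\sup_{\zeta_3}\Big(\int_{|\xi_1|\sim\mu}\frac{d\zeta_1}{\Omega^2}\Big)^{1/2},
\]
where $\zeta_1$ is the output frequency, up to sign, and $|\xi_3|\sim R$. By \eqref{res} and $d\zeta_1=|\xi_1|\,d\xi_1d\theta_1$, the last integral is $O(R^{-6})$.
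\end{proof}

The second lemma deals with one input of low frequency, on the unit time scale.

\begin{lemma}\label{LEM:LH}
Let $T=1$, and let $R\ge R_0$ for a large absolute constant $R_0$. Let $\|f\|_X\le1$, and let $g$ have frequency $R$ with $\|g\|_{X_R}\le1$. Then $\NN=\dx(P_{<1}f\cdot g)$ satisfies
\[
\|\NN\|_Y+\Big\|\int_0^tS(t-t')\NN\,dt'\Big\|_{L^\infty H}\lea R^{-1/48}.
\]
\end{lemma}

\begin{proof}
Let $f_\mu=P_\mu f$ with $\mu<1$. By Lemma~\ref{LEM:X}(iii), a term is acceptable if its $L^1L^2$-norm is $\lea R^{7/8-1/48}=R^{41/48}$.

\case{Case 1:} $\mu\le R^{-9/4}$.
By Lemma~\ref{LEM:X}(ii), $\|\dx(f_\mu g)\|_{L^1L^2}\les\mu^{3/4}R^{5/2}$. The sum over $\mu$ is $O(R^{13/16})$, which is acceptable.

\case{Case 2:} $R^{-9/4}<\mu<1$.
There are $O(\log R)$ such $\mu$, and the triples are nonresonant. Since
\[
W(\mu,L_0)\ges\min(R^{7/6},\mu^{1/12}R^{4/3})\ge R^{55/48},
\]
we have $\|\dx(f_\mu^+g)\|_{L^1L^2}\lea R^2R^{-55/48}=R^{41/48}$. Next, $\|\dx(f_\mu^-g^+)\|_{L^1L^2}\les\mu^{3/4}R^{5/2}L_0^{-1/2}\les R^{1/2}$. Finally, $\dx(f_\mu^-g^-)$ has $L^2$-norm $O(\mu^{3/4}R^{5/2})$ and is supported in $\{|\sigma|\ges L_0\}$. It thus contributes $O(R^{-3/2}R^{5/8}L_0^{-1/2}\mu^{3/4}R^{5/2})=O(R^{-3/8})$ to both norms.
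\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:bil}]
Part (ii) follows by summing Lemma~\ref{LEM:HH}(iii). For $1\le\mu\les1$ we also use $L/W\les L^{1/2}+L^{2/3}$.

For (i), let first $s=-\frac32$. By Lemma~\ref{LEM:X}(iii) and (iv), it suffices to bound each dyadic piece of $\dx(fg)$ in $Y$, and its Duhamel integral in $C([-2,2];H)$. Let $K_1\le K_2$ be the input frequencies and $K$ the output frequency.

\case{Case 1:} $K_1<1$ and $K_2<R_0$.
The piece has $L^1L^2$-norm $O(KK_1^{3/4})$, and so it contributes $O(K^{7/8}K_1^{3/4})$. This is summable.

\case{Case 2:} $K_1<1$ and $K_2\ge R_0$.
This is Lemma~\ref{LEM:LH}.

\case{Case 3:} $K_1\ge1$.
The $Y_K$-norm is $\lea R^{-1/12}\min(1,K^{1/12})$ by Lemma~\ref{LEM:HH}(iii), since $W\le K^{-1/4}L^{1/3}$ for $K<1$. The Duhamel integral of $\NN_1$ is controlled by Lemma~\ref{LEM:HH}(i). If the triple is not nonresonant, then $\|\NN_2\|_{L^2}\lea\mu R^{5/2}\les\mu^{1/3}R^{-1/6}$, which is summable. Otherwise the Duhamel integral of $\NN_2$ equals $(\LL^{-1}\NN_2)(t)-S(t)(\LL^{-1}\NN_2)(0)$, and we use Lemma~\ref{LEM:HH}(iv). The only bound without decay in $R$ is $K\jb K^{-3/2}$. It is summable in $K$, and we sum over $K_1\sim K_2$ by Cauchy--Schwarz.

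\medskip
For $s>-\frac32$, multiply each of these bounds by $\jb K^{s+3/2}\les\jb{K_2}^{s+3/2}$.
\end{proof}

\section{Long-time estimates}\label{SEC:long}

Throughout this section, $u$ is a regular solution and $K_0\ge2$ is dyadic. We assume that
\begin{equation}\label{hyp}
\begin{gathered}
1\le T\le4\eps^{-8.01},\qquad\eps\le A\le\eps^{0.98},\\
\sup_{|t|\le8T}\|u(t)\|_H\le C_0\eps,\qquad\|\chi_{4T}P_{\ge K_0}u\|_X\le A.
\end{gathered}
\end{equation}
Implicit constants may depend on $K_0$ and $C_0$, and $\eps$ is small in terms of them. From now on, $\lea$ may also hide a factor $\eps^{-\delta}$. By Lemma~\ref{LEM:X}(iv), $\|\varphi_TP_{\ge K_0}u\|_X\les A$ for each smooth $\varphi$ supported in $[-4,4]$.

We prove two statements. The first one improves the bound on the high frequencies.

\begin{proposition}\label{PROP:high}
Under \eqref{hyp}, we have $\|\chi_TP_{\ge2^{20}K_0}u\|_X\lea\eps^{0.9985}$.
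\end{proposition}

The second one is an almost conservation law. Let $K_*=2^{10}K_0$. Let $I$ be the multiplier with a smooth, even, positive symbol $m(\xi)$ which equals $1$ for $|\xi|\le2K_*$ and $|\xi/K_*|^{-3/2}$ for $|\xi|\ge4K_*$. Then $\|If\|_{L^2}\sim\|f\|_H$. Fix a smooth $\vartheta\ge0$ supported in $[-1,1]$ with integral $1$, and define
\[
\EE(t_0)=\frac1T\int\vartheta_T(t-t_0)\|Iu(t)\|_{L^2}^2\,dt.
\]

\begin{proposition}\label{PROP:en}
Under \eqref{hyp}, we have $|\EE(T)-\EE(0)|\lea A^4+T^{-1/2}A^3$.
\end{proposition}

\subsection{The low frequency part}
Let $\varphi$ be smooth and supported in $[-4,4]$. Put $v=P_{<K_0}u$, $h=u-v$, $V=\varphi_Tv$, and $V_\mu=P_\mu V$. Let $L_*$ be a modulation with $L_*\sim\eps^{5/2}$; it is used only when $T\ge\eps^{-7}$. We set
\[
a_\mu=T^{1/2}\eps^{5/3}\mu^{7/6}\les\eps^{-0.005}(\mu/\eps^2)^{7/6}.
\]

\begin{lemma}\label{LEM:V}
There is $F$ with $\|F\|_{L^\infty L^1}\les\eps^2$ such that the following holds for $L>1/T$. We have $Q_LV_\mu=V^1+V^2+V^3$, where each term has frequency $\mu$ and modulation $\les L$, $V^1=\LL^{-1}Q_LP_\mu\dx F$, and
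\begin{equation}\label{V23}
\|V^2\|_{L^2}\lea A^2\mu^{1/3}(L^{-1/2}+L^{-1/3})\les\eps^{1/2}(\mu/L)^{1/3},\qquad\|V^3\|_{L^2}\les\eps T^{-1/2}L^{-1}.
\end{equation}
Furthermore, for $K\ge1$ and all $L\les K^4$,
\begin{equation}\label{Vx}
L^{1/2}\|Q_LV_\mu\|_{L^2}\lea a_\mu+\eps^{1/2}K^{2/3}.
\end{equation}
The term $a_\mu$ can be omitted if $L\ges L_*$ and $\mu\le\eps^{1.9}$.
\end{lemma}

\begin{proof}
With $F=-\varphi_TP_{<K_0}(v^2+2vP_{\le4K_0}h)$, the equation gives
\[
\LL V=\dx F-P_{<K_0}\dx(\varphi_Th\cdot\chi_{4T}h)+(\varphi_T)'v.
\]
Apply $\LL^{-1}Q_LP_\mu$ and call the three terms $V^1,V^2,V^3$. The bound for $V^2$ follows from \eqref{hh2}, since $L^{-1/2}\le T^{1/6}L^{-1/3}$ and $T^{1/6}A^2\les\eps^{0.625}$. The bound for $V^3$ is clear.

By the dual of \eqref{Str1}, $\|V^1\|_{L^2}\les T^{1/2}\eps^2\mu^{7/4}L^{-3/4}$. We also have $\|Q_LV_\mu\|_{L^2}\les T^{1/2}\eps$, which settles the case $L=1/T$. Now \eqref{Vx} follows from \eqref{V23} and
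\[
T^{1/2}\min\big(\eps L^{1/2},\,\eps^2\mu^{7/4}L^{-1/4}\big)\le T^{1/2}(\eps L^{1/2})^{1/3}(\eps^2\mu^{7/4}L^{-1/4})^{2/3}=a_\mu.
\]
For the last claim, note that $T^{1/2}\eps^2\mu^{7/4}L_*^{-1/4}\les\eps^{0.695}$ when $\mu\le\eps^{1.9}$.
\end{proof}

\begin{lemma}\label{LEM:pot}
Let $\mathcal S$ be a set of consecutive dyadic numbers $\mu\le K_0$. Let $Q$ be one of $1$, $Q_{\le L_*}$, $Q_{>L_*}$, and let $w=\sum_{\mu\in\mathcal S}QV_\mu$. Then, for $K\ge2^9K_0$,
\[
\|P_K\dx(wg)\|_{Y_K}\lea K^{-1/5}\Big(\eps^{1/2}+\sum_{\mu\in\mathcal S}\min(\eps\mu^{-1/2},a_\mu)\Big)\|g\|_X.
\]
The sum can be omitted if $Q=Q_{>L_*}$ and $\max\mathcal S\le\eps^{1.9}$.
\end{lemma}

\begin{proof}
We may assume that $g$ has frequency comparable to $K$ and $\|g\|_X=1$. Note that $\|w\|_{L^\infty L^2}\les\eps$. Let $L_3$ be the modulation of the output.

\case{Case 1:} the output or $g$ has modulation above $K^4$.
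If $L_3>K^4$, we use $\|wg\|_{L^2}\lea\eps K$ and $W/L_3\les K^{5/4-8/3}$. This gives the bound $\eps K^{-11/12}$.

Let $L_3\le K^4$. By duality and $W\le K^{5/8}L_3^{1/2}$, we have to bound
\begin{equation}\label{dual}
K^{13/8}\Big|\int w\,(K^{-3/2}g)\,\phi\Big|,
\end{equation}
where $\phi$ has frequency $K$, modulation $\les L_3$, and $\|\phi\|_{L^2}\le L_3^{-1/2}$. By \eqref{Str2}, $\|\phi\|_{L^2L^\infty}\lea K^{-1/2}$. Hence the part of $g$ with modulation above $K^4$ contributes $\lea\eps K^{13/8-31/12-1/2}$, which is acceptable.

\medskip
In the remaining cases, we replace $K^{-3/2}g$ in \eqref{dual} by one of $O(\log(2TK))$ pieces $f$, with modulation $\les L_2\le K^4$ and $\|f\|_{L^2}\les L_2^{-1/2}$. Fix $\mu\in\mathcal S$, and let $L'=\max(L_0,L_2,L_3)$. We will use that
\begin{equation}\label{summu}
\sum_\mu(\mu/L_0)^c\les\sum_{\mu\le K_0}\min(K^{-4},\mu T)^c\lea K^{-4c}\qquad(c>0).
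\end{equation}

\case{Case 2:} the contribution of $Q_{\le L'}QV_\mu$.
By \eqref{nonres}, this vanishes unless $L'=\max(L_2,L_3)$. By symmetry, suppose that $L'=L_2$, so that $\|f\|_{L^2}\les L_0^{-1/2}$. We estimate the product of the other two factors in $L^2$ in two ways: by H\"older's inequality, or by Lemma~\ref{LEM:bil} and \eqref{Vx}. The integral is then
\begin{align*}
&\lea L_0^{-1/2}\min\big(\eps K^{-1/2},\ \mu^{1/2}K^{-1}(a_\mu+\eps^{1/2}K^{2/3})\big)\\
&\les K^{-5/2}\min(\eps\mu^{-1/2},a_\mu)+\eps^{1/2}K^{-1/3}(\mu/L_0)^{1/2}.
\end{align*}
After multiplication by $K^{13/8}$, this is acceptable by \eqref{summu}. In the situation of the last sentence of the lemma, Lemma~\ref{LEM:V} lets us take $a_\mu=0$.

\case{Case 3:} the contribution of $QQ_LV_\mu$ with $L>L'$.
We use the splitting of Lemma~\ref{LEM:V}. The symbol of $Q$ is constant on the support of $Q_L$ unless $L\sim L_*$, so it does not affect the proof of Lemma~\ref{LEM:sec}(i). That lemma bounds the contribution of $V^1$ by $\eps^2K^{-1}\mu/L$. Since $\|f\phi\|_{L^2}\lea K^{-1/2}$, the contribution of $V^2$ is $\lea\eps^{1/2}K^{-1/2}(\mu/L)^{1/3}$. For $V^3$, Lemma~\ref{LEM:bil} and $\|\phi\|_{L^2}\le T^{1/2}$ give the bound $\eps K^{-1}(\mu/L)^{1/2}$. Summing over $L>L_0$ and then over $\mu$ by \eqref{summu}, we obtain
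\[
K^{13/8}\eps^{1/2}K^{-1/2}K^{-4/3}=\eps^{1/2}K^{-5/24}.\qedhere
\]
\end{proof}

\subsection{The high frequency part}
We now take $\varphi=\chi_2$, so that $V=\chi_{2T}v$. If $T\ge\eps^{-7}$, let
\[
U=\sum_{\eps^{2.1}\le\mu\le\eps^{1.9}}Q_{\le L_*}V_\mu,\qquad\UU g=-2\dx(Ug).
\]
If $T<\eps^{-7}$, let $U=0$. In this subsection, the $Y$-norms are taken over frequencies $K\ge2^9K_0$ only.

We have $\eps\mu^{-1/2}\le\eps^{0.05}$ for $\mu\ge\eps^{1.9}$, and $a_\mu\les\eps^{0.05}$ for $\mu\le\eps^{2.1}$. When $T<\eps^{-7}$, the latter bound holds for all $\mu\le\eps^{1.9}$. Lemma~\ref{LEM:pot} therefore gives
\begin{equation}\label{VU}
\|\dx((V-U)g)\|_Y\lea\eps^{0.05}\|g\|_X.
\end{equation}
The operator $\UU$ need not be small. The next lemma shows that it is almost nilpotent.

\begin{lemma}\label{LEM:U}
Let $T\ge\eps^{-7}$, $Q^-=Q_{\le L_*}$, and $Q^+=Q_{>L_*}$. Then $P_KQ^-\UU Q^-=0$ for $K\ge2^9K_0$, and
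\begin{align}
\|\UU g\|_Y&\lea\eps^{-0.0015}\|g\|_X,\label{U1}\\
\|Q^+\UU Q^+g\|_Y&\lea\eps^{0.1}\|g\|_X,\label{U2}\\
\|Q^-\UU\LL^{-1}\UU Q^-g\|_Y&\lea\eps^{0.1}\|g\|_X.\label{U3}
\end{align}
\end{lemma}

\begin{proof}
Let $\|g\|_X=1$. The first claim follows from \eqref{res}, because $L_*\ll\eps^{2.1}$. Next,
\[
\min(\eps\mu^{-1/2},a_\mu)\le(\eps\mu^{-1/2})^{7/10}a_\mu^{3/10}\les\eps^{-0.0015}.
\]
So Lemma~\ref{LEM:pot} gives $\|P_K\UU g\|_{Y_K}\lea K^{-1/5}\eps^{-0.0015}$, and \eqref{U1} follows.

\case{Proof of \eqref{U2}.}
We return to \eqref{dual} with $w=U$. Case 1 of that proof applies without change. In the other cases we now have $L_2,L_3\ges L_*$, and \eqref{res} forces $L=\max(L_2,L_3)\ges\mu K^4$. By Lemma~\ref{LEM:sec}(ii), each piece contributes at most a constant times
\[
K^{13/8}\eps\mu^{3/4}L^{1/4}(L_2L_3)^{-1/2}\les K^{5/8}\eps(\mu/L_*)^{1/2}\les K^{5/8}\eps^{0.7}.
\]
Take the geometric mean of this bound and $K^{-1/5}\eps^{-0.0015}$, with weights $\frac15$ and $\frac45$. The result is at most $K^{-0.035}\eps^{0.1}$.

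\case{Proof of \eqref{U3}.}
Let $(\tau_0,\zeta_0)$ be the Fourier variable of $g$, and let $(\tau_j,\zeta_j)$, $j=1,2$, be those of the two factors $U$. Let their sum $(\tau,\zeta)$ be the output variable, with $|\xi|\sim K$. The modulations $\sigma_0,\sigma_1,\sigma_2,\sigma$ are all $O(L_*)$. Set $\sigma_{0j}=\tau_0+\tau_j-\omega(\zeta_0+\zeta_j)$. The expression is symmetric in the two factors $U$, so its symbol may be taken to be a constant multiple of
\[
M=\xi\Big(\frac{\xi_0+\xi_1}{\sigma_{01}}+\frac{\xi_0+\xi_2}{\sigma_{02}}\Big).
\]
By \eqref{res},
\[
|\sigma_{0j}|\sim\Omega_j:=|\xi_j|\big(K^4+(\theta_j-\theta_0)^2\big)\ges\eps^{2.1}.
\]
Let $\Omega_*=\max(\Omega_1,\Omega_2)$. We have $\sigma_{01}+\sigma_{02}=\sigma_0+\sigma+\Delta$, where
\begin{align*}
\Delta&=\omega(\zeta_0+\zeta_1+\zeta_2)+\omega(\zeta_0)-\omega(\zeta_0+\zeta_1)-\omega(\zeta_0+\zeta_2)\\
&=\int_0^1\!\!\int_0^1D^2\omega(\zeta_0+a\zeta_1+b\zeta_2)[\zeta_1,\zeta_2]\,da\,db.
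\end{align*}
The shear $\eta\mapsto\eta-\theta_0\xi$ changes $\omega$ by a linear function, so in estimating $\Delta$ we may assume $\eta_0=0$. Then $|\eta_j|\les(\eps^{1.9}\Omega_*)^{1/2}$ for $j=1,2$. At a point $(\xi',\eta')$ with slope $\theta'$,
\[
D^2\omega[\zeta_1,\zeta_2]=(20\xi'^3+6\beta\xi')\xi_1\xi_2-\frac2{\xi'}(\eta_1-\theta'\xi_1)(\eta_2-\theta'\xi_2).
\]
In the integral, $|\xi'|\sim K$ and $|\theta'|\les(|\eta_1|+|\eta_2|)/K$. Hence $|\Delta|\les\eps^{1.9}\Omega_*$, and
\[
|\sigma_{01}+\sigma_{02}|\les L_*+\eps^{1.9}\Omega_*\les\eps^{0.4}\Omega_*.
\]
This implies $\Omega_1\sim\Omega_2$, and then
\[
|M|\les\eps^{0.4}K^2/\Omega_*\les\eps^{0.4}K^{-2}|\xi_1\xi_2|^{-1/2}.
\]

Now pair the output with a function $\phi$ of frequency $K$ and modulation $\les L_3\les L_*$, with $\|\phi\|_{L^2}\le L_3^{-1/2}$. Replace all Fourier transforms by their absolute values. Apply Lemma~\ref{LEM:bil} to the product of one factor $U$ with $Q^-g$, and to the product of the other with $\phi$. The two factors $\mu^{1/2}$ cancel $|\xi_1\xi_2|^{-1/2}$. By \eqref{Vx} with $K=1$,
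\[
\sum_{L\les L_*}L^{1/2}\|Q_LV_\mu\|_{L^2}\lea\eps^{-1/8}\qquad(\mu\le\eps^{1.9}).
\]
The $Y_K$-norm in question is therefore $\lea\eps^{0.4}K^{-4}\eps^{-1/4}$, which proves \eqref{U3}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PROP:high}]
Let $f=\chi_Th$. At frequencies $K\ge2^9K_0$, the term $v^2$ does not contribute, and
\[
\LL f=\UU f+E_0+E,\qquad E_0=(\chi_T)'h,\qquad E=-2\dx((V-U)f)-\dx(f\cdot\chi_{4T}h).
\]
By Lemma~\ref{LEM:X}(iii), \eqref{VU}, and \eqref{hh1}, we have $\|E_0\|_Y\les\eps$ and $\|E\|_Y\lea\eps^{0.05}A+A^2\les\eps^{1.03}$. Also $T^{-1/2}\|f\|_{L^2H}\les\eps$. If $U=0$, Lemma~\ref{LEM:X}(iii) finishes the proof.

Let $T\ge\eps^{-7}$. An estimate for $\UU g$ at frequencies $\ge4K$ involves $g$ only at frequencies $\ge K$. Each of the three steps below thus raises the lower frequency threshold by a factor of at most $2^3$, and we do not record this in the norms.

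First, $\|Q^+E_0\|_Y\les(TL_*)^{-1/2}\eps\le\eps^2$. By Lemma~\ref{LEM:U},
\begin{equation}\label{fplus}
Q^+f=\LL^{-1}\UU Q^-f+r,\qquad r=\LL^{-1}Q^+(\UU Q^+f+E_0+E),\qquad\|r\|_X\lea\eps^{1.03}.
\end{equation}
Second, $Q^-\UU f=Q^-\UU Q^+f$. Inserting \eqref{fplus} and using \eqref{U3} and \eqref{U1}, we get
\[
\|Q^-\UU f\|_Y\lea\eps^{0.1}A+\eps^{1.03-0.0015}.
\]
Hence $\|Q^-f\|_X\les\eps$ by Lemma~\ref{LEM:X}(iii). Third, \eqref{fplus} and \eqref{U1} give $\|Q^+f\|_X\lea\eps^{1-0.0015}$.
\end{proof}

\subsection{The almost conservation law}

\begin{proof}[Proof of Proposition \ref{PROP:en}]
Let $B=A^2+T^{-1/2}A$. We must prove the bound $A^2B$.

\case{Step 1:} the high modulation part of $u$ is quadratic.
Let $K\ge2^5K_0$. With $v,h$ as above,
\[
\LL(\chi_{2T}P_Ku)=(\chi_{2T})'P_Ku-P_K\dx\big(2\chi_{2T}v\cdot\chi_{4T}h+\chi_{2T}h\cdot\chi_{4T}h\big).
\]
The first term has $L^2$-norm $O(T^{-1/2}\eps K^{3/2})$. The term containing $v$ has $L^2$-norm $\lea\eps AK^2$. For the last term we use \eqref{hh1}. This gives, for every $L$,
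\begin{equation}\label{quad}
\|Q_{>L}\chi_{2T}P_Ku\|_{L^2}\lea B\big(K^{3/2}W(K,L)^{-1}+K^2L^{-1}\big).
\end{equation}
For the rest of the proof, we redefine $v=P_{<K_*}u$ and $h=P_{\ge K_*}u$, and we put $\tilde h=\chi_{2T}h$. The dyadic pieces of $\tilde h$ satisfy \eqref{quad}. Lemma~\ref{LEM:V} applies with $K_*$ in place of $K_0$.

\case{Step 2:} a correction term.
Decompose $\dx(\tilde h^2)$ into dyadic pieces $P_K\dx(fg)$, where $f=P_{K_1}\tilde h$ and $g=P_{K_2}\tilde h$. As $u$ is regular, the sum converges in $L^2$. Let $u^\sharp$ be the sum of $-\LL^{-1}\NN_2$ over all nonresonant triples, and define $G$ by
\[
-\dx(\tilde h^2)=\LL u^\sharp+G.
\]
By Lemma~\ref{LEM:HH}(iv),
\begin{equation}\label{sharp}
\|u^\sharp\|_{L^2}+\|u^\sharp\|_{L^\infty H}\lea A^2.
\end{equation}
We claim that $\|G\|_{L^1H}\lea AB$.

If a triple is not nonresonant, then $K\les(TR^4)^{-1}$ and
\[
\|P_K\dx(fg)\|_{L^1L^2}\lea K\cdot AR\cdot T^{1/2}\eps R^{3/2}.
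\]
These terms add up to $\lea T^{-1/2}\eps A$. A nonresonant triple contributes its term $\NN_1$, which we estimate by inserting \eqref{quad} into the first inequality of \eqref{N1}. The first part of \eqref{quad} gives $AB$ times the bounds of Lemma~\ref{LEM:HH}(i), which are summable in $L^1H$. The second part gives
\[
AB\jb K^{-3/2}KK_1^2K_2(\mu R^4)^{-1}\les ABR^{-1},
\]
and for each $R$ there are $O(\log(2TR))$ nonresonant triples. The claim follows.

\case{Step 3:} the energy identity.
Let $\psi(t)=\int_{t-1}^t\vartheta$, which is supported in $[-1,2]$. Then
\[
\EE(T)-\EE(0)=-\int(\psi_T)'\|Iu\|_{L^2}^2\,dt.
\]
By \eqref{sharp}, replacing $u$ here by $z=u-u^\sharp$ produces an error $\lea T^{-1/2}A^3$. On the support of $\psi_T$ we have $\LL z=-\dx(v^2+2vh)+G$. Since $I=1$ on the frequency support of $v$ and of $v^2$,
\[
\int I^2u\,\dx(v^2)\,dx\,dy+2\int I^2v\,\dx(vh)\,dx\,dy=0.
\]
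After an integration by parts in time, it therefore remains to estimate
\begin{align*}
J_1&=\int\psi_T\,Iz\,IG,& J_2&=\int\psi_T\,u^\sharp\,I^2\dx(v\tilde h),\\
J_3&=\int u^\sharp\,\dx(\psi_Tv^2),& J_4&=\int I^2\tilde h\,\dx(\psi_Tv\,\tilde h).
\end{align*}

By Step 2, $|J_1|\lea A^2B$. Since $\|I^2\dx(\psi_Tv\tilde h)\|_{L^2}\lea\eps A$, we get $|J_2|\lea\eps A^3$ from \eqref{sharp}.

In $J_3$, only triples with $K\les1$ and $K_1\sim K_2\sim R$ occur. Decompose the output into modulations $L\ges KR^4$, and move $\LL^{-1}Q_LP_K\dx$ onto the other factor. Lemma~\ref{LEM:sec}(i) with $F=\psi_Tv^2$ and $k=2$, together with Lemma~\ref{LEM:X}(i), bounds the contribution of a triple by
\[
\sum_{L\ges KR^4}K^2L^{-1}R^{-1}\eps^2\cdot R^3A^2\les KR^{-2}\eps^2A^2.
\]
Hence $|J_3|\lea\eps^2A^2$.

\case{Step 4:} the term $J_4$.
Let $V=\psi_Tv$ and $n(\xi)=\xi m(\xi)^2$. Symmetrize in the two factors $\tilde h$. The symbol of $J_4$ becomes a constant multiple of
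\[
n(\xi_2+\xi_1)-n(\xi_2)=\xi_1\int_0^1n'(\xi_2+a\xi_1)\,da,
\]
where $\xi_1$ is the frequency of $V$. When the factors $\tilde h$ have frequencies comparable to $K$, the function $n'$ agrees, on the relevant set, with the Fourier transform of a kernel of $L^1$-norm $O(K^{-3})$. So it suffices to estimate
\[
K^{-3}\int\dx V_\mu\,fg,
\]
where $f,g$ are $x$-translates of dyadic pieces of $\tilde h$ with frequencies comparable to $K$. Note that $\mu\les1$.

If the triple is not nonresonant, then $\mu\les(TK^4)^{-1}$. H\"older's inequality gives the bound $K^{-3}\mu\eps\cdot AK\cdot T^{1/2}\eps K^{3/2}$, and these terms add up to $\lea T^{-1/2}\eps^2A$.

Now let the triple be nonresonant; there are $O(\log(2TK))$ such $\mu$. By \eqref{quad} and \eqref{W}, the terms containing $f^+$ or $g^+$ contribute
\[
\lea K^{-3}\mu\eps\cdot AK\cdot B\big(K^{3/2}L_0^{-1/2}+K^2L_0^{-1}\big)\les\eps ABK^{-5/2}.
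\]
In the term with $f^-g^-$, only $Q_LV_\mu$ with $L>L_0$ occurs, by \eqref{nonres}. We split it as in Lemma~\ref{LEM:V}. For $V^1$ we use Lemma~\ref{LEM:sec}(i). For $V^2$ and $V^3$ we use \eqref{V23} and $\|f^-g^-\|_{L^2}\lea K^{5/2}A^2$. Since $L_0\ges\mu$, the contribution is
\[
\lea\sum_{L>L_0}\Big(\frac{\mu^2\eps^2A^2}{LK}+K^{-1/2}A^2\mu\Big(A^2\mu^{1/3}(L^{-1/2}+L^{-1/3})+\frac{\eps}{T^{1/2}L}\Big)\Big)\les K^{-1/2}A^2B.
\]
Summing over $\mu$ and $K$, we obtain $|J_4|\lea A^2B$.
\end{proof}

\section{Well-posedness of the fifth-order KP-II equation}

\subsection{Local well-posedness}\label{SUB:loc}
Let $T=1$ and $s\ge-\frac32$. By Lemma~\ref{LEM:X}(iii), $\|\chi S(t)u_0\|_{Z^s}\les\|u_0\|_{H^{s,0}}$. Suppose that $u_0\in H^{s,0}$ and that $\|u_0\|_H$ is smaller than a constant depending only on $s$. By Proposition~\ref{PROP:bil}(i), the map
\[
u\mapsto\chi S(t)u_0-\Gamma(u,u)
\]
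preserves the set $\{\|u\|_X\le C\|u_0\|_H,\ \|u\|_{X^s}\le C\|u_0\|_{H^{s,0}}\}$, and is a contraction there for the $X$-norm. Its fixed point solves \eqref{Duh} on $[-1,1]$ and is real if $u_0$ is real. For two such solutions $u,u'$, the same proposition gives
\begin{equation}\label{loc}
\begin{gathered}
\|u\|_{Z^s}\les\|u_0\|_{H^{s,0}},\\
\|u-u'\|_{Z^s}\les\big(1+\|u_0\|_{H^{s,0}}+\|u_0'\|_{H^{s,0}}\big)\|u_0-u_0'\|_{H^{s,0}}.
\end{gathered}
\end{equation}

For $s=2$, Lemma~\ref{LEM:X} shows that $u,\dx u\in L^2L^\infty$. For real solutions in this class, the nonlinearity is in $L^1L^2$ locally in time. So the $L^2$-norm is conserved, and
\[
\frac d{dt}\|u-u'\|_{L^2}^2=-\int\dx(u+u')(u-u')^2\,dx\,dy.
\]
Gronwall's inequality gives uniqueness. By \eqref{scal}, the existence time depends only on $\beta$ and $\|u_0\|_H\le\|u_0\|_{L^2}$. Thus every real $u_0\in H^{2,0}$ gives rise to a unique regular solution, which agrees locally with the fixed points above.

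\subsection{Global well-posedness}

\begin{proposition}\label{PROP:long}
There is $C>0$ such that, for all sufficiently small $\eps$, every regular solution with $\|u(0)\|_H\le\eps$ satisfies $\|u(t)\|_H\le C\eps$ for $|t|\le\eps^{-10.001}$.
\end{proposition}

\begin{proof}
Let $T_n=\eps^{-n/100}$. We prove the following statement for $n=0,1,\dots,801$.

\smallskip\noindent
$(\mathrm P_n)$ There is $K^{(n)}$ with the following property. For each $D\ge1$ there is $C(D)$ such that, if $\eps$ is small in terms of $D$, every regular solution with $\|u(0)\|_H\le D\eps$ satisfies \eqref{hyp} with
\[
T=T_n,\qquad K_0=K^{(n)},\qquad C_0=C(D),\qquad A=\eps^{0.998}.
\]

The statement $(\mathrm P_0)$, with $K^{(0)}=2$, follows from finitely many applications of \eqref{loc} and Lemma~\ref{LEM:X}(iv).

Assume $(\mathrm P_n)$, and let $T=T_n$. Then $\EE(0)\les\eps^2$. Suppose that $\EE(jT)\le\EE(0)+\eps^2$ for some integer $j$. Then $\|u(t')\|_H\les\eps$ at some time $t'$ with $|t'-jT|\le T$. By $(\mathrm P_n)$ at $t'$, we have $\|u(t)\|_H\les\eps$ for $|t-jT|\le7T$. We can therefore apply $(\mathrm P_n)$ and Proposition~\ref{PROP:en} at the times $jT$ and $(j-1)T$. This gives
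\[
|\EE((j\pm1)T)-\EE(jT)|\lea\eps^{3.992}+T^{-1/2}\eps^{2.994},
\]
with constants that do not depend on $j$. By induction on $|j|$, for small $\eps$ we obtain
\begin{equation}\label{iter}
\|u(t)\|_H\les\eps\quad\text{for }|t|\le JT_n,\qquad
J=\begin{cases}\eps^{-1/2},&n\le800,\\ \eps^{-1.991},&n=801.\end{cases}
\end{equation}

Let $n\le800$. By \eqref{iter}, we may apply $(\mathrm P_n)$ at every multiple of $T_n$ in $[-40T_{n+1},40T_{n+1}]$. A partition of unity in time writes $\chi_{16T_{n+1}}P_{\ge K^{(n)}}u$ as a sum of $O(\eps^{-0.01})$ terms. By Lemma~\ref{LEM:X}(iv), each has $X$-norm $O(\eps^{0.998})$ on the time scale $T_n$, and hence also on the time scale $4T_{n+1}$. So \eqref{hyp} holds with $T=4T_{n+1}$, $K_0=K^{(n)}$, and $A=\eps^{0.98}$. Proposition~\ref{PROP:high} and \eqref{iter} now give $(\mathrm P_{n+1})$ with $K^{(n+1)}=2^{20}K^{(n)}$.

The proposition is \eqref{iter} for $n=801$ and $D=1$.
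\end{proof}

\begin{proof}[Proof of Theorem \ref{THM:GWP}]
Let $u$ be a regular solution and $r=1+\|u_0\|_H$. Given $t_*>0$, set
\[
\lambda=C_\beta\big((1+t_*)r^{10.001}\big)^{2000},\qquad\eps=\lambda^{-1/2}r.
\]
If $C_\beta$ is large, then $\lambda^{-2}|\beta|\le\frac1{100}$, the number $\eps$ is small, and $\lambda^5t_*\le\eps^{-10.001}$. Proposition~\ref{PROP:long} applied to $u_\lambda$, together with \eqref{scal}, gives $\|u(t)\|_H\les\lambda^{3/2}r$ for $|t|\le t_*$. This proves \eqref{poly} for regular solutions.

Now fix $s\ge-\frac32$, and consider real data in $H^{2,0}$ which lie in a bounded subset of $H^{s,0}$. By \eqref{poly} and \eqref{scal}, a single rescaling makes all the corresponding solutions small in $H$ on the whole rescaled time interval. We apply \eqref{loc} on consecutive unit intervals. This shows that the solutions are bounded in $C([-t_*,t_*];H^{s,0})$ and depend on the data in a Lipschitz way. The theorem follows by density.
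\end{proof}

The extended solutions are limits in $Z^s$ on each rescaled unit interval. They therefore solve \eqref{Duh} there, with the nonlinear term given by $\Gamma$.

\subsection{Ill-posedness}

\begin{proof}[Proof of Theorem \ref{THM:ill}]
We follow the scheme of \cite{BT}. By scaling, it suffices to treat $|\beta|\le\frac1{100}$ and $t_*=1$. For small $\kappa>0$ and large $N$, let
\[
\widehat u_0=\kappa N^{-1/2}(\mathbf 1_{\mathcal R}+\mathbf 1_{-\mathcal R}),\qquad\mathcal R=[N,2N]\times[-N^3,N^3].
\]
Then $u_0$ is real, $\|u_0\|_H\sim\kappa$, and $\|u_0\|_{H^{s,0}}\sim\kappa N^{s+3/2}\to0$ as $N\to\infty$. By Subsection~\ref{SUB:loc}, we have
\[
u=S(t)u_0-u_2+O(\kappa^3)\quad\text{in }C([0,1];H),\qquad u_2=\Gamma(\chi Su_0,\chi Su_0).
\]

Let $\zeta\in\mathcal D=[1,2]\times[-N^2,N^2]$. With $\zeta_2=\zeta-\zeta_1$ and $\zeta_3=-\zeta$,
\[
e^{-it\omega(\zeta)}\widehat u_2(t,\zeta)=\xi\int\frac{e^{it\Omega}-1}{\Omega}\,\widehat u_0(\zeta_1)\widehat u_0(\zeta_2)\,d\zeta_1.
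\]
The integrand is supported on a set of measure comparable to $N^4$. On this set, $\Omega>0$ and $\Omega\sim N^4$ by \eqref{res}. The average over $t\in[0,1]$ of the left-hand side thus has modulus $\ges\kappa^2N^{-1}$.

Now $|\mathcal D|\sim N^2$, and $\widehat u_0$ vanishes on $\mathcal D$. Fixing $\kappa$ small, we conclude that
\[
\sup_{0\le t\le1}\|\widehat u(t)\|_{L^2(\mathcal D)}\ge c\kappa^2-C\kappa^3\ges\kappa^2
\]
uniformly in $N$. Since $\jb\xi\sim1$ on $\mathcal D$, the theorem follows.
\end{proof}

\end{document}
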